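\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \N{{\mathbb N}}
\def \A{{\mathbb A}}
\def \V{{\mathcal V}}
\def \E{{\mathcal E}}
\def \F{{\mathcal F}}

\begin{document}

\title{Self-maps, covering families and potential density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a variety over a number field, with a dominant rational self-map $f$ which leaves no non-constant rational function invariant. Rational points are expected to be potentially dense on $X$. We prove this for rationally connected $X$ of any dimension, unless the ratios of consecutive dynamical degrees of $f$ satisfy two disjoint multiplicative relations. When $f$ is birational, it is enough that $X$ be covered by rational curves, elliptic curves or abelian varieties. In particular, potential density holds for every uniruled fourfold with such a birational map of dynamical degree greater than one.
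\end{abstract}

\section{Introduction}

All varieties are irreducible and defined over $\bar\Q$. A variety is {\it potentially dense} if its points over some number field of definition are Zariski-dense.

Let $f:X\dasharrow X$ be a dominant rational self-map of a projective variety of dimension $d$, with no non-constant invariant rational function. By Amerik and Campana \cite{AC}, a very general complex point has a Zariski-dense orbit. The dense orbit conjecture (see \cite{ABR}, \cite{MS}) predicts that some algebraic point has one too. Its main arithmetic consequence, and the motivation of Amerik, Bogomolov and Rovinsky \cite{ABR}, would be that $X$ is potentially dense.

In \cite{ABR}, a dense orbit is found near a fixed point with multiplicatively independent eigenvalues. Later results use the dynamical degrees $\lambda_0=1,\lambda_1,\dots,\lambda_d$ of $f$ instead. Following Xie \cite{X2}, set
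$$\mu_i=\lambda_i/\lambda_{i-1},\qquad \mu_1\geq\dots\geq\mu_d .$$
We call these numbers the {\it multipliers} of $f$. The map is {\it cohomologically hyperbolic} if none of them equals 1. Matsuzawa and Wang \cite{MW} proved the conjecture for cohomologically hyperbolic birational maps of threefolds, and Matsuzawa and Xie \cite{MX} for birational maps with $\lambda_3<\lambda_1$. These arguments compare the degrees of $f$ with those of its restriction to an orbit closure. The comparison gives no contradiction when, for instance, $\mu_1\mu_d=1$ and $d\geq 4$, which happens for every birational map conjugate to its inverse.

One can also iterate a potentially dense subvariety rather than a point. Amerik and Voisin \cite{AV} did this with abelian surfaces on the variety of lines of a general cubic fourfold, and \cite{ABR} gives a second proof. Xu \cite{Xu} has recently treated non-invertible self-maps of hyperk\"ahler fourfolds covered by Lagrangian abelian surfaces. All three proofs depend on the symplectic form and on the dimension being four.

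Our aim is to carry out this second approach on arbitrary varieties. By a {\it covering family} on $X$ we mean a variety $\V$ with smooth morphisms $q:\V\to T$ and $u:\V\to X$ such that, for every $t\in T(\bar\Q)$, the fibre $q^{-1}(t)$ is irreducible and the closure $V_t$ of its image is potentially dense, of positive dimension. The family is {\it connecting} if every rational function which is constant on the general $V_t$ is constant. Smoothness can always be achieved by shrinking. So a variety covered by rational curves, elliptic curves or rational images of abelian varieties has a covering family, and a rationally connected variety has a connecting one.

\begin{theo}\label{main}
Let $f:X\dasharrow X$ be a dominant rational self-map with no non-constant invariant rational function. Suppose that $X$ has a covering family, and that either this family is connecting or $f$ is birational. Then at least one of the following holds.

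(1) For some $t\in T(\bar\Q)$ the iterates of $V_t$ are Zariski-dense. In particular $X$ is potentially dense.

(2) The list $\mu_1,\dots,\mu_d$ can be divided into three non-empty lists $M_0,M_1,M_2$ such that
$$\prod_{\mu\in M_1}\mu=\prod_{\mu\in M_2}\mu=1,\qquad |M_2|\geq 2,$$
and, if $f$ is birational, $\lambda_1$ occurs in $M_0$ or in $M_1$.
\end{theo}

Thus one relation among the multipliers is harmless, and nothing is assumed about periodic points. In the two corollaries, $f$ still has no non-constant invariant rational function.

\begin{coro}\label{bir}
Let $X$ be uniruled, or covered by elliptic curves or by rational images of abelian varieties, and let $f$ be birational. Then $X$ is potentially dense in each of the following cases:

(1) $d\leq 4$ and $\lambda_1>1$;

(2) $d\leq 5$ and $f$ is cohomologically hyperbolic;

(3) $d\geq 4$ is arbitrary, and $\lambda_3<\lambda_2$ or $\lambda_4<\lambda_1$.
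\end{coro}

\begin{coro}\label{rc}
Let $X$ be rationally connected and let $f$ be of any degree. Then $X$ is potentially dense in each of the following cases:

(1) $d\leq 4$ and $f$ is cohomologically hyperbolic;

(2) $d\geq 3$ is arbitrary, and $\lambda_3<\lambda_2$ or $\lambda_{d-2}<\lambda_{d-1}$.
\end{coro}

This falls short of the dense orbit conjecture. We obtain a dense orbit of a subvariety, not of a point, we need the covering family, and case (2) of the theorem remains open.

In Section 2 we construct invariant subvarieties on which $f$ has its full topological degree. The combination of Hilbert irreducibility with $p$-adic interpolation used there, and the fact that full degree passes to larger subvarieties, appear in \cite{Xu} in the hyperk\"ahler setting. In Section 3 we take such subvarieties of maximal dimension. Either they contain many smaller ones, or they contain the members of the family which pass through their general points. The Appendix turns this into relations among the multipliers, using estimates of mixed degrees in the manner of Dang \cite{D} and Xie \cite{X2}.

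\section{Orbit closures in an invariant neighbourhood}

Let $f:X\dasharrow X$ be dominant. The invariant neighbourhoods of \cite{ABR} exist without any fixed point, by Amerik \cite{A}, and the orbits in them are interpolated analytically, by Bell, Ghioca and Tucker \cite{BGT} and Poonen \cite{P}. We use these results in the following form; see also \cite[\S 3]{X1}.

\begin{prop}\label{nbhd}
Let $U\subset X$ be a dense smooth affine open subset on which $f$ is regular and \'etale. There exist a prime $p$, an embedding $\bar\Q\subset\C_p$, an integer $r\geq 1$ and a non-empty open subset $\Omega\subset U(\C_p)$ such that, for every $x\in\Omega$:

(1) the $f$-orbit of $x$ stays in $U$;

(2) there is a map $\gamma_x:\Z_p\to\Omega$, whose affine coordinates are power series convergent on the closed unit disc, with $\gamma_x(0)=x$ and $\gamma_x(t+1)=f^r(\gamma_x(t))$.
\end{prop}

In the rest of this section we replace $f$ by $f^r$. Thus $f$ is regular and \'etale at every point of $\Omega$, and $f(\Omega)\subset\Omega$. If a subvariety $V$ meets $\Omega$, then the algebraic points of $V\cap\Omega$ are Zariski-dense in $V$.

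We call a subvariety $Z$ {\it invariant} if it meets $\Omega$ and $f(Z\cap\Omega)\subset Z$. Then $f|_Z$ is a dominant self-map of $Z$, whose degree we denote by $e(Z)$. For a subvariety $V$ meeting $\Omega$, let $\langle V\rangle$ be the Zariski closure of $\bigcup_{n\geq 0}f^n(V\cap\Omega)$.

\begin{lemm}\label{irred}
The set $\langle V\rangle$ is irreducible, hence an invariant subvariety. If $V$ is potentially dense, so is $\langle V\rangle$.
\end{lemm}

{\it Proof:} Let $P,Q$ be regular functions on $U$ whose product vanishes on $\langle V\rangle$. For $x\in V\cap\Omega$, the series $(P\circ\gamma_x)(Q\circ\gamma_x)$ vanishes on $\N$, so one of its two factors is zero. The same factor, say the first, is zero for a Zariski-dense set of $x\in V$. Then every $P\circ f^n$ vanishes on $V$, so $P$ vanishes on $\langle V\rangle$.

For the second assertion, let $f$ and $V$ be defined over a number field $K$ with $V(K)$ dense. Each $f^n$ is regular on a dense open subset of $V$, so the $K$-points are dense in each iterate of $V$. $\Box$

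\medskip

For an invariant subvariety $Y$, fix dense smooth open subsets $Y^0,Y^1$ of $Y$ such that $Y^1$ is the set of all points of $Y$ at which $f$ is regular with value in $Y^0$, and $f:Y^1\to Y^0$ is finite \'etale. An invariant subvariety $Z\subset Y$ is {\it full} in $Y$ if it meets $Y^0$ and $e(Z)=e(Y)$.

If $Z$ meets $Y^0$, then $Z\cap Y^1$ is an irreducible component of the finite \'etale cover $f^{-1}(Z\cap Y^0)\subset Y^1$ of $Z\cap Y^0$. So $Z$ is full exactly when
\begin{equation}\label{total}
f^{-1}(Z\cap Y^0)=Z\cap Y^1 .
\end{equation}
Every component of the cover meets every fibre. Hence $Z$ is full as soon as one point $z\in Z\cap Y^0$ has the following property:
\begin{itemize}
\item[$(*)$] every preimage $z'\in Y^1$ of $z$ lies on $Z$, and $f$ maps the formal germ $(Z,z')$ onto $(Z,z)$.
\end{itemize}

\begin{lemm}\label{up}
Let $Z\subset Z'\subset Y$ be invariant subvarieties. If $Z$ is full in $Y$, so is $Z'$.
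\end{lemm}

{\it Proof:} Let $z$ be a general point of $Z$. All its preimages $z'\in Y^1$ are general points of $Z$, so $Z'$ has the same multiplicity at $z'$ as at $z$. The local isomorphism $f$ embeds $(Z',z')$ in $(Z',z)$. These germs are reduced, of the same pure dimension and of the same multiplicity, so the embedding is onto. Thus $(*)$ holds for $Z'$. $\Box$

\begin{lemm}\label{hilbert}
Let $Y$ be an invariant subvariety of positive dimension. The algebraic points $x\in Y\cap\Omega$ such that $\langle x\rangle$ is full in $Y$ are Zariski-dense in $Y$.
\end{lemm}

{\it Proof:} We may shrink $Y^0$ at will, so it suffices to find one such point in $Y^0$. We may assume that there is a finite \'etale map $\rho$ from $Y^0$ onto an open subset of an affine space. Choose an algebraic point $x_0\in Y^0\cap\Omega$ and a number field $K$ over which all these data are defined.

By Hilbert's irreducibility theorem with weak approximation \cite{E}, there are $K$-points $a$, arbitrarily close to $\rho(x_0)$ in the $p$-adic topology, over which the fibre of $\rho\circ f$ in $Y^1$ is a single Galois orbit. If $a$ is close enough, $\rho^{-1}(a)$ contains a point $x\in\Omega$. The Galois group of $K(x)$ acts transitively on the preimages of $x$ in $Y^1$.

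Put $Z=\langle x\rangle$. It is defined over $K(x)$. A regular function vanishing on $\gamma_x(\N)$ vanishes on $\gamma_x(\Z_p)$, so $Z$ contains $\gamma_x(-1)$, which is a preimage of $x$. Therefore $Z$ contains all the preimages.

Next, $Z$ is smooth at $f^n(x)$ for some $n$, and $f^n$ embeds $(Z,x)$ in the smooth germ $(Z,f^n(x))$ of the same dimension. So $Z$ is smooth at $x$. For each preimage $x'$, the embedding of $(Z,x')$ in $(Z,x)$ is then onto, again by dimension. This is $(*)$. $\Box$

\medskip

We shall also need points whose heights grow fast. For a point $x$ with well-defined orbit and an ample height $h\geq 1$, let $\bar\alpha_f(x)=\limsup h(f^n(x))^{1/n}$.

\begin{prop}\label{heights}
Let $g$ be a dominant rational self-map of a projective variety $B$.

(1) Every $y\in B(\bar\Q)$ with well-defined orbit satisfies $\bar\alpha_g(y)\leq\lambda_1(g)$.

(2) If $\kappa<\lambda_1(g)$, every non-empty open subset of $B(\C_p)$ contains an algebraic point $y$ with well-defined orbit and $\bar\alpha_g(y)>\kappa$.
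\end{prop}

{\it Proof:} The first part is \cite[Proposition 3.11]{JSXZ}. By \cite[Theorem 3.1]{MX}, the points required in (2) are dense in the adelic topology of \cite{X1}. So one of them has a conjugate, over a field of definition of $g$, in the given open set. Conjugate points have the same $\bar\alpha_g$. $\Box$

\section{Potential density}

\subsection{The foliation generated by a covering family}

A covering family defines an algebraic distribution $\E$ on a dense open subset of $X$. Its fibre $\E_x$ is spanned by the spaces $du(\ker dq_v)$, for $v\in u^{-1}(x)$. The next lemma is a form of the quotient theorem of Campana \cite{Ca} and Koll\'ar \cite[IV.4]{Ko}.

\begin{lemm}\label{quotient}
Let $\E_1,\dots,\E_k$ be the distributions of finitely many covering families, and let $\F$ be the foliation which they generate. Then $\F=\ker d\pi$ for a dominant rational map $\pi:X\dasharrow B$ with irreducible general fibre.
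\end{lemm}

{\it Proof:} A foliation whose general leaves are algebraic comes from a rational map, so it is enough to prove that they are. Work over $\C$, and shrink $X$ so that all the distributions are regular and $\F$ is spanned by iterated brackets of sections of the $\E_i$.

Fix a leaf. Let $W$ be a subvariety of maximal dimension among those which have a dense open subset in this leaf. For one of the families, let $S$ be a component of $u^{-1}(W)$. Since $u$ and $q$ are open and the fibres of $q$ are irreducible, the closure of $u(q^{-1}(q(S)))$ is a subvariety containing $W$. The members of the family are connected and tangent to $\F$, so this subvariety also has a dense open subset in the leaf. It is therefore equal to $W$. Hence the sections of every $\E_i$ are tangent to $W$, and so are their brackets. Thus $W$ has the dimension of the leaf. $\Box$

\subsection{Maximal invariant subvarieties}

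We now prove Theorem \ref{main}, assuming that (1) fails. We are free to replace $f$ by an iterate $f^r$. The multipliers are raised to the power $r$. A non-constant function $\varphi$ invariant under $f^r$ would give one invariant under $f$, among the symmetric functions of the $\varphi\circ f^j$.

\medskip

{\it The fibration $\pi$.} If the family is connecting, let $\F$ be the foliation generated by $\E$. The variety $B$ of Lemma \ref{quotient} is then a point.

Otherwise $f$ is birational. Let $\F_r$ be the foliation generated by all $f^{rj}_*\E$, $j\geq 0$; finitely many of them suffice. Choose $r$ so that its rank is minimal, replace $f$ by $f^r$, and call this foliation $\F$. By minimality, it does not change when we pass to a further iterate. It is invariant under $f$, and Lemma \ref{quotient} applies to it. So we obtain $\pi:X\dasharrow B$, with $B$ projective and $\dim B<d$, and a birational self-map $g$ of $B$ such that $\pi\circ f=g\circ\pi$.

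By the product formula of Dinh and Nguy\^en \cite{DN}, $\lambda_i(f)=\max_j\lambda_j(g)\lambda_{i-j}(f|\pi)$, where the relative dynamical degrees $\lambda_j(f|\pi)$ are log-concave. Hence the multipliers of $g$ form a sublist of those of $f$.

Apply Proposition \ref{nbhd} to an open set $U$ on which $\pi$ is smooth and takes values in the locus where $g$ is regular and \'etale. Replace $f$ and $g$ by the corresponding iterates.

\medskip

{\it Marked points.} This step is needed only when $f$ is birational and $\lambda_1(f)>1$. Fix $\kappa$ with $1<\kappa<\lambda_1(f)$, greater than every multiplier which is smaller than $\lambda_1(f)$. Call an algebraic point $x\in\Omega$ {\it marked} if
$$\begin{cases}
\bar\alpha_g(\pi(x))>\kappa, & \text{when } \dim B>0 \text{ and } \lambda_1(g)=\lambda_1(f),\\
\bar\alpha_f(x)>\kappa, & \text{otherwise.}
\end{cases}$$
Since $\pi$ is open on $\Omega$, marked points are Zariski-dense by Proposition \ref{heights}. In both cases they satisfy $\bar\alpha_f(x)>\kappa$, because the height of $\pi(z)$ is at most a constant times the height of $z$.

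\medskip

{\it The subvarieties $Z_s$.} Call an invariant subvariety {\it admissible} if it has positive dimension, is full in $X$, and, when marked points have been defined, contains one. By Lemma \ref{up}, an invariant subvariety containing an admissible one is admissible.

The admissible subvarieties of the form $\langle x\rangle$ have a Zariski-dense union. If there are marked points, take these for $x$; all degrees then equal 1. If not, use Lemma \ref{hilbert} and discard the fixed points. None of these $\langle x\rangle$ equals $X$. Otherwise some iterate of $x$ would lie in $u(\V)$, and a member $V_t$ through it would satisfy (1).

Let $m<d$ be the largest integer such that the admissible subvarieties of dimension $m$ have a dense union. Those of dimension strictly between $m$ and $d$ all lie in a closed subset $W\neq X$. There are only countably many closed subsets over $\bar\Q$. So we can choose admissible subvarieties $Z_1,Z_2,\dots$ of dimension $m$, not contained in $W$, which form a {\it generic sequence}: every proper closed subset contains only finitely many of them.

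\begin{lemm}\label{codim}
We have $m\leq d-2$.
\end{lemm}

{\it Proof:} We use the theorem of Cantat \cite{Can}, in the form given by Bell, Moosa and Topaz \cite{BMT}. If $\phi_1,\phi_2:X^1\to X$ are dominant morphisms of varieties, and infinitely many hypersurfaces have the same scheme-theoretic preimage under both, then $\varphi\circ\phi_1=\varphi\circ\phi_2$ for a non-constant rational function $\varphi$. If $m=d-1$, then by (\ref{total}) this applies to the inclusion and to $f$, contrary to our hypothesis. $\Box$

\medskip

Since $f$ is not the identity, we may assume that it is not the identity on any $Z_s$. By Lemma \ref{hilbert}, the set $\Sigma_s$ of algebraic points $x\in Z_s\cap\Omega$ such that $\langle x\rangle$ is full in $Z_s$ and of positive dimension is Zariski-dense in $Z_s$. After passing to a subsequence, one of two cases holds for all $s$.

\medskip

{\it Case 1: the points $x\in\Sigma_s$ with $\langle x\rangle\neq Z_s$ are Zariski-dense in $Z_s$.}

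Apply Theorem \ref{sublist} of the Appendix to $Z_s\subset X$. Along a subsequence, the degree functions of the $Z_s$ converge. The multipliers of the limit form a sublist $M$ of $\mu_1,\dots,\mu_d$, with $m$ elements and product $e(X)$.

Now choose $Z'_s=\langle x_s\rangle\neq Z_s$, with $x_s\in\Sigma_s$ outside the closed subset $W_s(Z_s)$ defined in the Appendix. Apply Theorem \ref{sublist} to $Z'_s\subset Z_s$. We obtain a sublist $M_0$ of $M$, neither empty nor equal to $M$, whose product is again $e(X)$. Let $M_1$ be the complement of $M_0$ in $M$, and let $M_2$ be the complement of $M$. Both have product 1, and $|M_2|=d-m\geq 2$.

Suppose that $f$ is birational. If $\lambda_1(f)=1$, all multipliers equal 1 and there is nothing more to prove. Otherwise $Z_s$ contains a marked point, so $\lambda_1(f|_{Z_s})>\kappa$ by Proposition \ref{heights}. By Theorem \ref{sublist}, the largest element of $M$ is at least $\kappa$. It therefore equals $\lambda_1(f)$. So (2) holds.

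\medskip

{\it Case 2: the points $x\in\Sigma_s$ with $\langle x\rangle=Z_s$ are Zariski-dense in $Z_s$.}

Let $x$ be such a point, let $v\in u^{-1}(x)$ be algebraic, and let $V=V_{q(v)}$. The invariant subvariety $\langle V\rangle$ contains $\langle x\rangle=Z_s$. So it is admissible and is not contained in $W$. It differs from $X$ because (1) fails. By the choice of $m$, we get $\langle V\rangle=Z_s$, that is, $V\subset Z_s$.

For large $s$ it follows that $\E_x\subset T_xZ_s$ at a dense set of points, hence at the general point of $Z_s$. Now $\F$ is spanned by finitely many rational vector fields, obtained from generators of $\E$ by taking brackets and, if the family is not connecting, by applying $f_*$. For large $s$, all the fields involved are regular at the generic point of $Z_s$, and they span $\ker d\pi$ there. Both operations preserve tangency to $Z_s$. Hence the general fibres of $\pi|_{Z_s}$ have dimension $d-\dim B$.

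So the closure $B_s$ of $\pi(Z_s)$ has codimension $d-m\geq 2$ in $B$. This is impossible if the family is connecting. Therefore $f$ is birational, and the $B_s$ form a generic sequence of $g$-invariant subvarieties of $B$. They are not points, for otherwise $g$ would be the identity and $f$ would have invariant functions.

Theorem \ref{sublist}, applied to $B_s\subset B$, gives a non-empty sublist $M_1$ of the multipliers of $g$, with product 1. Its complement $M_2$ among the multipliers of $g$ has $d-m$ elements and product 1. Let $M_0$ consist of the remaining multipliers of $f$. It is not empty, since $\dim B<d$.

Finally, suppose that $\lambda_1(f)$ does not occur in $M_0$. Then $\lambda_1(g)=\lambda_1(f)>1$. Each $B_s$ contains the image of a marked point, so $\lambda_1(g|_{B_s})>\kappa$. As in Case 1, $\lambda_1(f)$ then occurs in $M_1$. Thus (2) holds, and Theorem \ref{main} is proved. $\Box$

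\subsection{Proof of the corollaries}

We check that no division as in Theorem \ref{main}(2) exists. Note that $M_0$ has product $\lambda_d\geq 1$.

Each of the three lists contains a number $\geq 1$, so $\mu_3\geq 1$. This excludes $\lambda_3<\lambda_2$. Each of $M_1,M_2$ contains a number $\leq 1$, so $\mu_{d-1}\leq 1$. This excludes $\lambda_{d-2}<\lambda_{d-1}$.

If $f$ is cohomologically hyperbolic, a non-empty list with product 1 has at least two elements. So $d\geq 5$, and $d\geq 6$ if $f$ is birational.

Lastly, let $f$ be birational with $\lambda_4<\lambda_1$. Then $\mu_4<1$, so the product of any three or more of $\mu_2,\dots,\mu_d$ is at most $\lambda_4/\lambda_1<1$. Remove one of $M_0,M_1$ in which $\lambda_1$ occurs. The two remaining lists have at least three elements in all, and their product is 1, a contradiction. This covers $d=4$ and $\lambda_1>1$. For $d\leq 3$ there are too few multipliers for a division. $\Box$

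\begin{rema}
For the variety of lines of a general cubic fourfold, the dynamical degrees of Voisin's map are $1,7,31,28,16$ by \cite{A1}, and the abelian surfaces of \cite{AV} form a covering family. This family is connecting, because by \cite{AC} the fibres of any non-trivial rational fibration are of general type. So Theorem \ref{main} gives another proof of the potential density theorem of \cite{AV} and \cite{ABR}.
\end{rema}

\section{Appendix: multipliers of invariant subvarieties}

Let $f$ be a dominant rational self-map of a projective variety $X$, with a very ample divisor $L$. Here a subvariety $Z$ is called invariant if $f$ is regular and \'etale at its generic point and maps this point to itself.

Write $L_n=(f^n)^*L$. We compute intersection numbers on $Z$ on any model where the relevant iterates are regular. There each $L_n$ is big and base point free. For $m=\dim Z\geq 1$, set
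$$\delta_Z(n_1,\dots,n_m)=\frac{(L_{n_1}\cdots L_{n_m}\cdot Z)}{(L^m\cdot Z)}.$$
In a list of arguments, $a^{[j]}$ stands for $a$ repeated $j$ times.

A {\it degree function} of rank $m$ and degree $e\geq 1$ is a symmetric function $\delta:\N^m\to{\mathbb R}_{>0}$ such that $\delta(0^{[m]})=1$, adding 1 to all arguments multiplies $\delta$ by $e$, and
\begin{equation}\label{hodge}
\frac{\delta(b,c,\Gamma)}{\delta(a,c,\Gamma)}\leq 2\,\frac{\delta(b,a,\Gamma)}{\delta(a,a,\Gamma)}
\end{equation}
for all $a,b,c$ and every list $\Gamma$ of length $m-2$.

The function $\delta_Z$ is a degree function, of degree $\deg(f|_Z)$. Indeed, (\ref{hodge}) is the inequality $(A^2)(B\cdot C)\leq 2(A\cdot B)(A\cdot C)$ for nef classes on a surface. To see the latter, write $B=\beta A+B'$ and $C=\gamma A+C'$ with $B',C'$ orthogonal to $A$. The Hodge index theorem gives $|B'\cdot C'|\leq\beta\gamma(A^2)$.

Changing one argument at a time in (\ref{hodge}), we obtain, with $c_m=2^{m^2}$ and any list $\Theta$ of length $k$,
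\begin{equation}\label{block}
\frac{\delta(b^{[j]},\Theta,\Gamma)}{\delta(a^{[j]},\Theta,\Gamma)}\leq c_m\,
\frac{\delta(b^{[j]},a^{[k]},\Gamma)}{\delta(a^{[j]},a^{[k]},\Gamma)} .
\end{equation}
Put $\delta_i(n)=\delta(n^{[i]},0^{[m-i]})$. Then (\ref{block}) gives $\delta_i(n+n')\leq c_m\delta_i(n)\delta_i(n')$. Hence the limit
\begin{equation}\label{inf}
\lambda_i(\delta)=\lim_n\delta_i(n)^{1/n}=\inf_n\,(c_m\delta_i(n))^{1/n}
\end{equation}
exists. We have $\delta_0(n)=1$ and $\delta_m(n)=e^n$, and (\ref{hodge}) gives $\delta_{i-1}\delta_{i+1}\leq 2\delta_i^2$. So the $\lambda_i(\delta)$ are positive and log-concave. Their consecutive ratios are the {\it multipliers} of $\delta$, and the product of the multipliers is $e$. For $\delta=\delta_Z$ they are the multipliers of $f|_Z$.

\begin{lemm}\label{three}
If $i+j+k=m$, then $\delta((2n)^{[i]},n^{[j]},0^{[k]})^{1/n}$ tends to $\lambda_i(\delta)\lambda_{i+j}(\delta)$.
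\end{lemm}

{\it Proof:} Let $D_n=\delta((2n)^{[i]},n^{[j]},0^{[k]})$. Apply (\ref{block}) with $a=n$, $b=2n$ and $\Theta=0^{[k]}$, first with $\Gamma=n^{[j]}$ and then with $\Gamma=(2n)^{[i]}$. We get
$$\frac{D_n}{\delta_{i+j}(n)}\leq c_m\,\delta_i(n),\qquad
\frac{\delta_{i+j}(2n)}{D_n}\leq c_m\,\frac{\delta_{i+j}(n)}{\delta_i(n)} .$$
These are the required upper and lower bounds. $\Box$

\medskip

Let $A$ and $B$ be non-zero formal combinations of the $L_n$ with non-negative integer coefficients. Extend $\delta$ multilinearly, and for $1\leq j\leq m$ put
$$\rho_j(\delta;A,B)=\delta(B^{[j]},A^{[m-j]})\,/\,\delta(A^{[m]}).$$
These numbers detect how often a given number occurs as a multiplier.

\begin{lemm}\label{detect}
Let $t>0$, and choose positive integers $a_n,b_n$ with $(a_n/b_n)^{1/n}\to t$. Set
$$A_n=a_n^2L_0+b_n^2L_{2n},\qquad B_n=a_nb_nL_n .$$
Then $\rho_j(\delta;A_n,B_n)^{1/n}$ has a limit, which is at most 1. It equals 1 exactly when $t$ occurs at least $j$ times among the multipliers of $\delta$.
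\end{lemm}

{\it Proof:} For $0\leq j\leq m$ we have
$$\delta(B_n^{[j]},A_n^{[m-j]})=a_n^{2m}\sum_{i}\binom{m-j}{i}\Bigl(\frac{b_n}{a_n}\Bigr)^{2i+j}
\delta((2n)^{[i]},n^{[j]},0^{[m-i-j]}).$$
Put $P_i=\lambda_i(\delta)t^{-i}$. By Lemma \ref{three}, the limit is $\max_i(P_iP_{i+j})/\max_iP_i^2$. The sequence $P_i$ is log-concave. It attains its maximum on an interval whose length is the number of multipliers equal to $t$. $\Box$

\begin{lemm}\label{compare}
Let $A,B$ be big and base point free divisors on a projective variety $Y$ of dimension $n$. There is a closed subset $W\neq Y$ such that every subvariety $Z\not\subset W$, of dimension $m$, satisfies
$$(B^j\cdot A^{m-j}\cdot Z)\leq (2n)^n\,\frac{(B^j\cdot A^{n-j})}{(A^n)}\,(A^m\cdot Z),\qquad 1\leq j\leq m.$$
\end{lemm}

{\it Proof:} Let $r_j=(B^j\cdot A^{n-j})/(B^{j-1}\cdot A^{n-j+1})$. By multiplying inequalities, it suffices to prove for each $j$, outside a proper closed subset, that
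\begin{equation}\label{step}
(B^j\cdot A^{m-j}\cdot Z)\leq 2nr_j\,(B^{j-1}\cdot A^{m-j+1}\cdot Z).
\end{equation}
Let $P=|B|^{j-1}$, and let $I\subset Y\times P$ consist of the tuples in which the point lies on all $j-1$ divisors. It is a bundle over $Y$ whose fibres are products of projective spaces. By Bertini's theorem, the generic fibre of $I\to P$ is geometrically integral, of dimension $n-j+1$.

Siu's inequality \cite[Theorem 2.2.15]{L} says that $D-E$ is big whenever $D,E$ are nef on a variety of dimension $k$ and $(D^k)>k(D^{k-1}\cdot E)$. So $2nr_jA-B$ is big on this generic fibre. A multiple of it, twisted by a line bundle from $P$, therefore has a non-zero section $\sigma$ on $I$. Let $W$ be the set of points of $Y$ over which $\sigma$ vanishes identically. It is closed and different from $Y$.

If $Z\not\subset W$, then $\sigma$ is non-zero on the irreducible variety $I\times_YZ$, hence on its generic fibre over $P$ if that fibre is non-empty. This fibre represents $B^{j-1}\cdot Z$. Intersecting the divisor of $\sigma$ on it with $A^{m-j}$ gives (\ref{step}). If the fibre is empty, both sides of (\ref{step}) vanish. $\Box$

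\medskip

There are countably many pairs $(A,B)$ of formal combinations as above; number them once and for all. Let $Y$ be invariant. For each of the first $s$ pairs, apply Lemma \ref{compare} to the closure of the joint graph of the iterates of $f|_Y$ involved. This graph is isomorphic to $Y$ near the generic point of any invariant subvariety. We obtain a closed subset $W_s(Y)\neq Y$ such that every invariant $Z\subset Y$ not contained in $W_s(Y)$ satisfies
\begin{equation}\label{rho}
\rho_j(\delta_Z;A,B)\leq(2d)^d\rho_j(\delta_Y;A,B),\qquad 1\leq j\leq\dim Z,
\end{equation}
for the first $s$ pairs, where $d=\dim X$.

\begin{theo}\label{sublist}
Let $Z_s\subset Y_s$ be invariant subvarieties of positive dimension. Suppose that $\delta_{Y_s}$ converges pointwise to a degree function $\delta'$, and that $\deg(f|_{Z_s})=e$ for all $s$. Suppose also that either $Z_s\not\subset W_s(Y_s)$ for all $s$, or $Y_s=X$ and the sequence $Z_s$ is generic.

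Then, along a subsequence, $\delta_{Z_s}$ converges to a degree function $\delta$. The multipliers of $\delta$ form a sublist of those of $\delta'$, counted with multiplicity. Their product is $e$, and the largest of them is at least $\inf_s\lambda_1(f|_{Z_s})$.
\end{theo}

{\it Proof:} We may assume that $m=\dim Z_s$ is constant. Under either hypothesis, (\ref{rho}) holds for each fixed pair $(A,B)$ once $s$ is large.

Take $j=1$, $A=L_a$ and $B=L_b$. Together with (\ref{block}), this shows that replacing one argument $a$ by $b$ multiplies $\delta_{Z_s}$ by a factor bounded independently of $s$. The same holds with $a$ and $b$ exchanged. So each value of $\delta_{Z_s}$ stays in a compact subset of ${\mathbb R}_{>0}$. A subsequence therefore converges to a degree function $\delta$ of degree $e$, and
$$\rho_j(\delta;A,B)\leq(2d)^d\rho_j(\delta';A,B)$$
for all $A,B$ and $1\leq j\leq m$.

Suppose that $t$ occurs $j$ times among the multipliers of $\delta$. Apply the last inequality to the pairs $(A_n,B_n)$ of Lemma \ref{detect} and take $n$-th roots. The limit for $\delta$ is 1, so the limit for $\delta'$ is 1 as well. Hence $t$ occurs at least $j$ times among the multipliers of $\delta'$.

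Finally, (\ref{inf}) gives $\lambda_1(f|_{Z_s})^n\leq c_m\delta_{Z_s}(n,0^{[m-1]})$ for every $n$. Letting first $s$ and then $n$ tend to infinity proves the last assertion. $\Box$

\end{document}
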